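\documentclass[pre,aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{When no wave survives: the Turing--Hopf point of the diffusive Selkov model for glycolysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the codimension-two Turing--Hopf point of the diffusive Selkov model for every diffusivity ratio $D$ at which it exists. We obtain the amplitude equations in closed form, keeping the second-order modes that an earlier treatment omitted. In a finite box there are five regimes, separated by $D\approx12.05$, $14.21$, $15.45$ and $21.68$. The bistability between oscillation and pattern previously predicted for all $D$ occurs only in the first. The next three contain a stable oscillating pattern, and in the last two the Turing bifurcation is backward. For the infinite line we prove a model-independent criterion under which every mixed wave is unstable, whatever its two wavenumbers. The Selkov model meets it for all $D$. Consequently, for $D$ above the first threshold, there is a wedge in the parameter plane in which the uniform state and all small periodic patterns, oscillations, travelling waves and mixed waves are linearly unstable. We find the exact edges of the wedge and prove these statements for the reaction-diffusion equations themselves.
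\end{abstract}

\maketitle

\section{Introduction}

A stationary and an oscillatory instability can be brought to threshold together by tuning two control parameters. Convection in a binary mixture is a classic example, in which the two modes merge and the frequency vanishes at the codimension-two point~\cite{cross}. In a reaction-diffusion system the modes can remain distinct. A uniform Hopf mode of finite frequency then competes with a steady Turing mode of finite wavenumber. The possible outcomes include an oscillation, a pattern, and a {\em mixed mode} in which both are present.

This competition is described by a complex Ginzburg--Landau equation coupled to a real one. Such equations were studied by Kidachi~\cite{kidachi}, and Schneider and Winter~\cite{winter} proved that they approximate the dynamics over long finite times. De Wit, Dewel and Borckmans~\cite{dewit93} found the condition for phase instability of the mixed mode at the centre of the band, and connected it with chaos in the Brusselator; see also Refs.~\cite{dewit96,just,tzou}. For bounded domains, general normal-form formulae are given by Jiang, An and Shi~\cite{jiang}; see Ref.~\cite{liu} for a study of the related Selkov--Schnakenberg system. Hilder and Kuehn~\cite{hilder} treat the different case in which the oscillatory mode has a finite wavenumber.

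For the Selkov model of glycolysis~\cite{selkov}, Basu and Bhattacharjee~\cite{bb} located the Turing--Hopf point as a function of the diffusivity ratio $D$. They concluded that for every admissible $D$ both bifurcations are forward, that the mixed mode is unstable, and that the initial condition selects between a stable oscillation and a stable pattern. Their calculation leaves out the modes generated at second order. These modes feed back at the same order as the cubic nonlinearity, and we shall see that they change the answer. Since then, Villar-Sep\'ulveda and Champneys~\cite{villar} have shown that the Turing bifurcation alone can change from forward to backward in a class of models containing this one. Karmakar and Basu~\cite{karmakar} have added chemotaxis to the model and studied it by linear analysis and simulation.

In this article we first classify the Turing--Hopf point of the Selkov model in a finite box for all $D$. We then turn to the infinite line, where each of the two modes has a band of available wavenumbers. Instability at the band centre does not settle the stability question there, since a detuned wave might survive. For a single complex Ginzburg--Landau equation this possibility is excluded by the Benjamin--Feir--Newell criterion~\cite{aranson}. We prove a counterpart of that criterion for the whole two-wavenumber family of mixed waves. It leads to our main result: {\em for $D>D_1\approx12.05$ there is an open wedge of parameters, with its tip at the codimension-two point, in which no small wave is stable}. To our knowledge the criterion for general wavenumbers, the classification in $D$ and the wedge are new.

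Sections~\ref{model} and \ref{lin} give the model and its linear instabilities. In Sec.~\ref{amp} we derive the amplitude equations and determine the signs of their coefficients. Section~\ref{box} treats a finite box and Sec.~\ref{line} the infinite line. In Sec.~\ref{exact} we carry the results over to the model equations, and Sec.~\ref{summary} summarises.

\section{The diffusive Selkov model}\label{model}

The dimensionless concentrations $\rho_1$ of ADP and $\rho_2$ of fructose-6-phosphate obey~\cite{selkov,bb}
\begin{align}
\partial_t\rho_1&=-\rho_1+a\rho_2+\rho_1^2\rho_2+\nabla^2\rho_1,\label{m1}\\
\partial_t\rho_2&=b-a\rho_2-\rho_1^2\rho_2+D\nabla^2\rho_2,\label{m2}
\end{align}
with $a,b,D>0$. We work in one space dimension until the end of Sec.~\ref{exact}. Put $\sigma=a+b^2$ and $\alpha=(b^2-a)/\sigma$. The deviations $u=\rho_1-b$ and $v=\rho_2-b/\sigma$ from the uniform steady state satisfy exactly
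\begin{align}
\partial_tu&=\alpha u+\sigma v+\nabla^2u+N_0,\\
\partial_tv&=-(1+\alpha)u-\sigma v+D\nabla^2v-N_0,
\end{align}
where $N_0=(b/\sigma)(u^2+2\sigma uv)+u^2v$.

\section{Linear instabilities}\label{lin}

For a disturbance $\exp(\lambda t+ikx)$ with $q=k^2$, the stability matrix has trace $\alpha-\sigma-(1+D)q$ and determinant $\sigma+(\sigma-D\alpha)q+Dq^2$. The Hopf threshold is $\alpha=\sigma$. At the Turing threshold (called saddle-node in Ref.~\cite{bb}) the determinant has a positive double zero $q=k_c^2$. Both conditions hold when $\alpha=\sigma=s$, where~\cite{bb}
\begin{equation}
\kappa\equiv k_c^2=\frac{2}{D-1},\qquad s=\omega_0^2=\kappa(\kappa+2),\qquad a_c=\frac{s(1-s)}2,\qquad b_c^2=\frac{s(1+s)}2 .
\end{equation}
Here $\omega_0$ is the Hopf frequency. Positivity of $a_c$ requires $s<1$, that is, $0<\kappa<\sqrt2-1$ or $D>D_{min}=3+2\sqrt2$. We assume this throughout and write $m=1+\kappa$.

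We leave the codimension-two point along a line $(a,b)=(a_c,b_c)+\delta^2(a',b')$ with $\delta$ small, so that
\[
(\alpha,\sigma)=(s,s)+\delta^2(\alpha',\sigma')+O(\delta^4).
\]
The change in the linear terms can be absorbed into $N=N_0+(\alpha-s)u+(\sigma-s)v$. Each Fourier component then obeys
\begin{equation}
(\lambda+Dq)v=-(\lambda+q+1)u,\qquad
P(\lambda,q)\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}\lambda+Dq\\-(\lambda+q+1)\end{pmatrix}N,\label{resp}
\end{equation}
with
\begin{equation}
P(\lambda,q)=\lambda^2+(1+D)q\lambda+D(q-\kappa)^2 .
\end{equation}
For real $k$, the only zeros of $P$ with ${\rm Re}\,\lambda\ge0$ are $(\lambda,k)=(\pm i\omega_0,0)$ and $(0,\pm k_c)$. The Hopf mode has $v=-r_1u$ and the Turing mode has $v=-r_2u$, where
\begin{equation}
r_1=1-i/\omega_0,\qquad r_2=m/(m+1).
\end{equation}

\section{Amplitude equations}\label{amp}

Let $X=\delta x$, $T=\delta^2t$ and
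\begin{equation}
u=\delta\left[A(X,T)e^{i\omega_0t}+B(X,T)e^{ik_cx}+{\rm c.c.}\right]+O(\delta^2).
\end{equation}
Near the two critical modes we write (\ref{resp}) as $Zu=N$, with $Z=P/(\lambda+Dq)$. To leading order $Z$ acts as $2\delta^2(\partial_T-d\,\partial_X^2)$ on $A$ and as $2r_2\delta^2(\partial_T-d_2\partial_X^2)$ on $B$, where
\begin{equation}
d=(m+i\omega_0)/\kappa,\qquad d_2=2/r_2 .
\end{equation}
Collecting the resonant terms of $N$ at order $\delta^3$ gives
\begin{align}
\partial_TA&=\mu A+d\,\partial_X^2A-g|A|^2A-h|B|^2A,\label{eqA}\\
\partial_TB&=\mu_2B+d_2\partial_X^2B-g_2|B|^2B-h_2|A|^2B.\label{eqB}
\end{align}
The coefficients in (\ref{eqB}) are real. Those in (\ref{eqA}) are complex, and we write $g=g_r+ig_i$, and so on. The growth rates are
\begin{equation}
\mu=\frac{\alpha'-r_1\sigma'}2,\qquad \mu_2=\frac{\alpha'-r_2\sigma'}{2r_2}.
\end{equation}
Since $r_2\neq1$, the pair $(\mu_r,\mu_2)$ is an invertible linear function of $(a',b')$. We use it to label the direction in the parameter plane.

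We now compute the cubic coefficients. Label the critical modes $1,2$ and their conjugates $\bar1,\bar2$. Two modes $j,k$ of unit amplitude produce in $N$ the term $(2b_c/s)(1-sr_j-sr_k)$, at the sum of their frequencies and of their wavenumbers. By (\ref{resp}) this drives a second-order mode $(u,v)$, which combines with a third mode $l$ to give $(2b_c/s)[(1-sr_l)u+sv]$. Adding the direct contribution of $u^2v$, the product of the three amplitudes appears in $N$ with the coefficient
\begin{equation}
V_{jkl}=G\sum(1-sr_j-sr_k)\frac{(\lambda+Dq)(1-sr_l)-s(\lambda+q+1)}{P(\lambda,q)}-2(r_j+r_k+r_l).\label{vertex}
\end{equation}
Here $G=4b_c^2/s^2=2m^2/s$, the sum runs over the three choices of the pair $(j,k)$, and $(\lambda,q)$ belongs to that pair. The coefficient is halved if two labels coincide. Therefore
\begin{equation}
g=-\frac{V_{11\bar1}}4,\qquad h=-\frac{V_{12\bar2}}2,\qquad g_2=-\frac{V_{22\bar2}}{4r_2},\qquad h_2=-\frac{V_{21\bar1}}{2r_2}.
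\end{equation}

The pairs that occur have $(\lambda,q)=(0,0)$, $(2i\omega_0,0)$, $(0,4\kappa)$ and $(\pm i\omega_0,\kappa)$. The corresponding values of $P$ are $s$, $-3s$, $9s$ and $-s\pm2im\omega_0$. With $f=1-2sr_2=1-2\kappa-2\kappa^2$ and $c=f-\kappa$, Eq.~(\ref{vertex}) gives
\begin{align}
V_{11\bar1}&=-G\left[2(1-2s)+\frac{(1-2s+2i\omega_0)\{s+2i\omega_0(1-2s)\}}{3s}\right]-6+\frac{2i}{\omega_0},\\
V_{22\bar2}&=Gf\left[-2+\frac{4-5\kappa-8\kappa^2}{9\kappa}\right]-6r_2,\\
V_{12\bar2}&=G\left[-f+2\,\frac{(c+i\omega_0)\{(m+1)f+i\omega_0c\}}{-s+2im\omega_0}\right]-2r_1-4r_2,\\
V_{21\bar1}&=G\left[2s-1+2\,{\rm Re}\,\frac{(c+i\omega_0)\{(m+1)f+i\omega_0(c-2m)\}}{-s+2im\omega_0}\right]-4-2r_2 .
\end{align}
Put $W=5m^2-1$, so that $|-s+2im\omega_0|^2=sW$. We obtain
\begin{gather}
g=\frac{p_1}{2s}+i\omega_0\frac{(1-2s)(2-3s-4s^2)}{6s^2},\qquad g_2=\frac{p_2}{18\kappa^2},\label{gs}\\
h_r=\frac{p_3}{sW},\qquad \omega_0h_i=\frac{2m^2[(3m-1)c^2+sf]}{\kappa W}-1,\\
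h_2=\frac{m(1-2s)}{\kappa}+\frac{2mc(2m-c)}{W}+3+\frac2m=\frac{p_4}{\kappa mW},\label{h2}
\end{gather}
where
\begin{align*}
p_1&=1+2s-2s^2,\\
p_2&=-4+27\kappa+28\kappa^2-92\kappa^3-78\kappa^4-16\kappa^5,\\
p_3&=-4+12\kappa+81\kappa^2+96\kappa^3-2\kappa^4-68\kappa^5-42\kappa^6-8\kappa^7,\\
p_4&=4+24\kappa+19\kappa^2-97\kappa^3-206\kappa^4-162\kappa^5-58\kappa^6-8\kappa^7 .
\end{align*}

Stability will depend on the combinations
\begin{gather}
\Delta+i\Delta_i=gg_2-hh_2,\qquad \gamma=g_rd_r+g_id_i,\qquad\chi=h_rd_r+h_id_i,\\
\Gamma=\Delta d_r+\Delta_id_i=\gamma g_2-\chi h_2 .
\end{gather}
We determine their signs on the whole range $0<\kappa<\sqrt2-1<0.42$.

(i) {\em The coefficients $g_r$, $\gamma$ and $h_2$ are positive.} Since $0<s<1$, we have $1<p_1\le3/2$, and so $g_r>0$. Next,
\begin{equation}
s\kappa\gamma=\frac{mp_1}2+\frac{(1-2s)(2-3s-4s^2)}6>\frac{5-s-4s^2+8s^3}{6}>0.\label{gam}
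\end{equation}
By Descartes' rule of signs $p_4$ has one positive zero. As $p_4(0)>0$ and $p_4(0.42)>0$, it follows that $h_2>0$.

(ii) {\em Each of $h_r$ and $g_2$ changes sign once.} The polynomials $p_3$ and $p_2$ have at most two positive zeros each. They are negative at $0$ and at infinity, and positive at $0.42$. Thus each has exactly one zero below $0.42$. Substitution places that of $p_3$ at $\kappa_2\in(0.151,0.152)$ and that of $p_2$ at $\kappa_3\in(0.138,0.139)$.

(iii) {\em The combination $\Delta$ changes sign twice.} We have $\Delta=E/(36s\kappa^2mW^2)$, where
\begin{align*}
E={}&mW^2p_1p_2-36\kappa p_3p_4\\
={}&-64+368\kappa+4464\kappa^2-4236\kappa^3-92356\kappa^4-190121\kappa^5+119567\kappa^6\\
&+963346\kappa^7+1496548\kappa^8+975324\kappa^9-16706\kappa^{10}-497212\kappa^{11}\\
&-381052\kappa^{12}-142836\kappa^{13}-28000\kappa^{14}-2304\kappa^{15}.
\end{align*}
The coefficients change sign four times. At $\kappa=0.096$, $0.097$, $0.180$, $0.181$, $0.42$, $1$ and $\infty$, the signs of $E$ are $-,+,+,-,-,+,-$. This accounts for all the positive zeros. Hence in our range $\Delta>0$ exactly when $\kappa_4<\kappa<\kappa_1$, with $\kappa_4\in(0.096,0.097)$ and $\kappa_1\in(0.180,0.181)$.

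(iv) {\em Whenever $\Delta\ge0$, we have $g_i>0$ and $\Gamma<0$.} Here $\kappa<0.181$ and $s<0.395$, so $g_i>0$ by (\ref{gs}). Further, $s\kappa\chi=p_5/W$ with
\[
p_5=4-8\kappa-29\kappa^2+127\kappa^3+485\kappa^4+640\kappa^5+412\kappa^6+130\kappa^7+16\kappa^8 .
\]
Since $p_5>4-8\kappa-29\kappa^2>0$, we get $\Gamma<0$ at once if $g_2\le0$. Otherwise $0.138<\kappa<0.181$ and $0.295<s<0.395$. On this interval (\ref{gam}) gives $s\kappa\gamma<0.886+0.053<1$, and
\[
g_2<\tfrac1{18}\left(27/\kappa-4/\kappa^2+28-92\kappa\right)<\tfrac1{18}(27.1+28-12.6)<2.4,
\]
because $27/\kappa-4/\kappa^2$ is increasing. The middle term of (\ref{h2}) is positive, so $h_2>1.36+3+1.69>6$. Finally, $W<6$ and $p_5>4-8\kappa-2.3\kappa^2>2.4$. Thus
\[
s\kappa\Gamma=s\kappa\gamma g_2-h_2p_5/W<2.4-2.4=0 .
\]

The four zeros correspond to the diffusivity ratios $D_j=1+2/\kappa_j$:
\begin{equation}
D_1\approx12.05,\qquad D_2\approx14.21,\qquad D_3\approx15.45,\qquad D_4\approx21.68 .
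\end{equation}

\section{States in a finite box}\label{box}

Consider a box with no-flux walls whose length is a fixed multiple of $\pi/k_c$. At $\delta=0$ the eigenvalues $\pm i\omega_0$ and $0$ are simple, and the rest of the spectrum is strictly damped. By the centre manifold theorem~\cite{henry}, the small-amplitude dynamics is attracted to a three-dimensional invariant manifold. Its cubic normal form is (\ref{eqA}) and (\ref{eqB}) with $B$ real and no dependence on $X$. The moduli $R=|A|$ and $S=|B|$ obey
\begin{equation}
\partial_TR=R(\mu_r-g_rR^2-h_rS^2),\qquad \partial_TS=S(\mu_2-h_2R^2-g_2S^2).
\end{equation}
By averaging~\cite{gh}, hyperbolic fixed points of this system give steady states ($R=0$) or periodic orbits ($R>0$) of the model for small $\delta$, with the same stability. There are four kinds.

(i) FP1, the uniform state $R=S=0$. Its eigenvalues are $\mu_r$ and $\mu_2$.

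(ii) FP2, the pattern $R=0$, $S^2=\mu_2/g_2$. Its eigenvalues are $-2\mu_2$ and $\mu_r-h_rS^2$. It is stable when $g_2>0$, $\mu_2>0$ and $g_2\mu_r<h_r\mu_2$.

(iii) FP3, the uniform oscillation $R^2=\mu_r/g_r$, $S=0$. Its eigenvalues are $-2\mu_r$ and $\mu_2-h_2R^2$. It is stable when $\mu_r>0$ and $g_r\mu_2<h_2\mu_r$.

(iv) FP4, the mixed mode
\begin{equation}
R^2=\frac{g_2\mu_r-h_r\mu_2}{\Delta},\qquad S^2=\frac{g_r\mu_2-h_2\mu_r}{\Delta}.
\end{equation}
Its stability matrix has determinant $4\Delta R^2S^2$ and trace $-2(g_rR^2+g_2S^2)$. It is a saddle if $\Delta<0$. If $\Delta>0$, it is stable when $g_rR^2+g_2S^2>0$. For $g_2>0$ this always holds, and for $g_2<0$ it holds when $S/R$ is small enough.

The signs found in Sec.~\ref{amp} now give the following classification. The last column lists the nontrivial states that are stable for some $(\mu_r,\mu_2)$.
\begin{center}
\begin{tabular}{c|ccc|l}
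range of $D$&$g_2$&$h_r$&$\Delta$&stable states\\\hline
$(D_{min},D_1)$&$+$&$+$&$-$&oscillation, pattern\\
$(D_1,D_2)$&$+$&$+$&$+$&oscillation, pattern, mixed mode\\
$(D_2,D_3)$&$+$&$-$&$+$&oscillation, pattern, mixed mode\\
$(D_3,D_4)$&$-$&$-$&$+$&oscillation, mixed mode\\
$(D_4,\infty)$&$-$&$-$&$-$&oscillation
\end{tabular}
\end{center}
The Hopf bifurcation is always forward, whereas the Turing bifurcation is backward for $D>D_3$. For $D>D_2$ a pattern promotes the oscillation, so the mixed mode exists even on the stable side of the Hopf line. FP2 and FP3 are both stable only if $g_2>0$ and $\Delta<0$. {\em Bistability of oscillation and pattern is therefore confined to $D<D_1$}, where it occupies the sector $g_2/h_r<\mu_2/\mu_r<h_2/g_r$ with $\mu_r>0$.

Reference~\cite{bb} follows the particular path $a=a_c-\delta^2$, $b=b_c$. On it $\mu_r=(1+2s)/(2s)$ and $\mu_2=(1+2\kappa)/(2\kappa)$. The quantities $h_2\mu_r-g_r\mu_2$ and $h_r\mu_2-g_2\mu_r$ are then positive multiples of
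\begin{align*}
E_1={}&4+42\kappa+139\kappa^2+11\kappa^3-820\kappa^4-1802\kappa^5-1810\kappa^6-978\kappa^7-276\kappa^8-32\kappa^9,\\
E_2={}&16-76\kappa-530\kappa^2+259\kappa^3+4824\kappa^4+8998\kappa^5+6654\kappa^6+1684\kappa^7-236\kappa^8-128\kappa^9,
\end{align*}
respectively. The only positive zero of $E_1$ lies in $(0.387,0.388)$. The three positive zeros of $E_2$ lie in $(0,0.138)$, where $g_2<0$, in $(0.260,0.261)$, and in $(1,\infty)$. On this path, therefore, {\em bistability holds only in a window with ends $D\approx6.16$ and $D\approx8.68$}. Below the window only the pattern is stable, and above it only the oscillation.

\section{Waves on the infinite line}\label{line}

On the line, Eqs.~(\ref{eqA}) and (\ref{eqB}) have the wave solutions $A=Re^{i(K_1X+\Omega T)}$, $B=Se^{iK_2X}$, with $R,S\ge0$ and
\begin{equation}
R(\mu-dK_1^2-gR^2-hS^2-i\Omega)=0,\qquad S(\mu_2-d_2K_2^2-h_2R^2-g_2S^2)=0.\label{waves}
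\end{equation}
We call a wave unstable if some perturbation with real wavenumber $K$ grows as $e^{\lambda T}$ with ${\rm Re}\,\lambda>0$.

We begin with the mixed waves, $R,S>0$. For the moment the coefficients are arbitrary, except that $d_r,d_2,g_r,\gamma>0$. Multiply $A$ by $1+\xi+i\phi$ and $B$ by $1+\eta+i\psi$, linearise, and take $\xi,\phi,\eta,\psi\propto e^{\lambda T+zX}$ with $z=iK$. Put $w_1=2R^2$, $w_2=2S^2$ and
\[
\Lambda=\lambda-d_rz^2+2K_1d_iz,\qquad L=d_iz^2+2K_1d_rz .
\]
Then
\begin{align}
\Lambda\xi&=-L\phi-g_rw_1\xi-h_rw_2\eta,\\
\Lambda\phi&=L\xi-g_iw_1\xi-h_iw_2\eta,\\
(\lambda-d_2z^2)\eta&=-2d_2K_2z\psi-h_2w_1\xi-g_2w_2\eta,\\
(\lambda-d_2z^2)\psi&=2d_2K_2z\eta .
\end{align}
The determinant is the monic quartic ${\cal D}=(\lambda-d_2z^2)F$, where
\begin{gather}
F=w_1w_2(\Delta\Lambda-\Delta_iL)+g_2w_2(\Lambda^2+L^2)+\left[w_1(g_r\Lambda-g_iL)+\Lambda^2+L^2\right]M,\label{F}\\
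M=\lambda-d_2z^2+\frac{4d_2^2K_2^2z^2}{\lambda-d_2z^2}.
\end{gather}
At $z=0$ we have ${\cal D}=\lambda^2(\lambda^2+\tau\lambda+w_1w_2\Delta)$, with $\tau=g_rw_1+g_2w_2$. The wave is thus unstable if $\Delta<0$ or $\tau<0$.

Suppose then that $\Delta\ge0$ and $\tau\ge0$. Suppose also that $\Gamma<0$, and that either $g_2\ge0$ or $g_id_i\ge0$. Since $\Gamma=\Delta d_r+\Delta_id_i<0$, neither $d_i$ nor $\Delta_i$ vanishes. Replacing $A$ by its conjugate if necessary, we take $d_i>0$. There are three cases.

(i) $K_1=0$. The quartic has real coefficients, and
\begin{equation}
{\cal D}|_{\lambda=0}=d_2w_1K^4\left[w_2\Gamma-4d_2\gamma K_2^2+O(K^2)\right]
\end{equation}
is negative for small $K\ne0$. Hence it has a positive root. For $K_2=0$ this is the phase instability of Ref.~\cite{dewit93}.

(ii) $K_1\neq0$ and $\Delta>0$. Let $\zeta=\Delta_i/\Delta$. Then $d_r+\zeta d_i=\Gamma/\Delta<0$, so $\zeta<0$. It follows that
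\begin{equation}
\beta_1\equiv d_i-\zeta d_r>0,\qquad \beta_2\equiv g_i-\zeta g_r=\frac{\gamma-g_r\Gamma/\Delta}{d_i}>0 .
\end{equation}
We look for a root $\lambda=\lambda_1z+\lambda_2z^2+O(z^3)$. At order $z$, Eq.~(\ref{F}) gives $\lambda_1=-2K_1\beta_1\ne0$. The implicit function theorem, applied to $F/z$ as a function of $\lambda/z$ and $z$, shows that this root exists and has real Taylor coefficients. To leading order,
\[
\Lambda=2K_1d_r\zeta z,\qquad L=2K_1d_rz,\qquad M=(\lambda_1+4d_2^2K_2^2/\lambda_1)z .
\]
At order $z^2$ we therefore find
\begin{equation}
\Delta\lambda_2=\Gamma-4d_rK_1^2\left[\frac{d_rg_2(1+\zeta^2)}{w_1}+\frac{\beta_1\beta_2}{w_2}\right]-\frac{4d_rd_2^2\beta_2}{\beta_1w_2}K_2^2.\label{key}
\end{equation}
If $g_2\ge0$ the square bracket is positive. If $g_2<0$, then $g_i\ge0$ by assumption, and $\tau\ge0$ gives $g_2/w_1\ge-g_r/w_2$. The bracket is then at least
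\begin{equation}
\frac{\beta_1\beta_2-d_rg_r(1+\zeta^2)}{w_2}=\frac{g_i\beta_1-g_r\Gamma/\Delta}{w_2}>0 .
\end{equation}
Thus $\lambda_2<0$, and ${\rm Re}\,\lambda=-\lambda_2K^2+O(K^4)$ is positive for small $K\neq0$. Detuning either wavenumber only strengthens the negative right-hand side of (\ref{key}).

(iii) $K_1\ne0$ and $\Delta=0$. For small $K$ the dominant balance in (\ref{F}) is
\[
\lambda^3+\tau\lambda^2=2iw_1w_2\Delta_id_rK_1K .
\]
If $\tau>0$ there are two roots of order $|K|^{1/2}$ whose squares are imaginary to leading order. If $\tau=0$ there are three roots of order $|K|^{1/3}$ whose cubes are imaginary to leading order. In either case one root has a positive real part.

We have proved the following criterion.

{\em Let $d_r,d_2,g_r,\gamma>0$. Every mixed wave, for all $\mu$, $\mu_2$, $K_1$ and $K_2$, is unstable if $\Delta<0$. The same is true if $\Gamma<0$ and either $g_2\ge0$ or $g_id_i\ge0$.}

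When both bifurcations are forward the criterion is sharp, apart from equalities. To see this, let $g_2,\Delta,\Gamma>0$ and $K_1=K_2=0$, and put $Q=K^2$. Then
\[
F=(\lambda^2+y_1\lambda+y_2)(\lambda+y_3)-h_2w_1w_2(h_r\lambda+\chi Q)\equiv\lambda^3+a_1\lambda^2+a_2\lambda+a_3,
\]
with $y_1=g_rw_1+2d_rQ$, $y_2=Q(\gamma w_1+|d|^2Q)$ and $y_3=g_2w_2+d_2Q$. For $Q>0$ we have $a_1>0$, $a_3\ge\Gamma w_1w_2Q>0$, and
\begin{align*}
a_1a_2-a_3&=y_1y_2+a_1(y_1y_3-h_2h_rw_1w_2)+h_2\chi w_1w_2Q\\
&>w_1Q(g_r\gamma w_1+h_2\chi w_2).
\end{align*}
The last expression is positive if $w_2/w_1$ is small, which can be arranged by the choice of $\mu_r$ and $\mu_2$. Such a mixed wave is stable by the Routh--Hurwitz conditions.

For the Selkov model, items (i) and (iv) of Sec.~\ref{amp} verify the hypotheses of the criterion. Hence {\em for every $D>D_{min}$, all mixed waves on the line are unstable}. This includes the mixed mode that is stable in a box for $D_1<D<D_4$. The growing perturbations have wavelengths of order $1/\delta$, and so do not fit in a fixed box as $\delta\to0$.

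It remains to examine the pure waves. If $S=0<R$, then $R^2=(\mu_r-d_rK_1^2)/g_r$, and perturbations of $B$ have
\begin{equation}
\lambda=\mu_2-h_2R^2-d_2K^2.\label{tr1}
\end{equation}
Since $h_2>0$, all these waves are unstable when $g_r\mu_2>h_2\mu_r$. For the uniform oscillation, $K_1=0$, the two exponents of perturbations of $A$ satisfy
\begin{equation}
\lambda_++\lambda_-=-2(d_rK^2+g_rR^2),\qquad\lambda_+\lambda_-=K^2(|d|^2K^2+2\gamma R^2).\label{pair1}
\end{equation}
As $\gamma>0$, the oscillation by itself has no Benjamin--Feir instability for any $D$. It is stable when $\mu_r>0$ and $g_r\mu_2<h_2\mu_r$.

If $R=0<S$, then $g_2S^2=\mu_2-d_2K_2^2$. Perturbations of $A$ have
\begin{equation}
{\rm Re}\,\lambda=\mu_r-h_rS^2-d_rK^2,\label{tr2}
\end{equation}
and those of $B$ have
\begin{equation}
\lambda_++\lambda_-=-2(d_2K^2+g_2S^2),\qquad\lambda_+\lambda_-=d_2K^2\left[d_2K^2+2(\mu_2-3d_2K_2^2)\right].\label{pair2}
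\end{equation}
Let $\mu_2>0$. If $3d_2K_2^2>\mu_2$ the pattern has the Eckhaus instability, and this covers every pattern when $g_2\le0$. When $g_2>0$ the remaining patterns have $2\mu_2/(3g_2)\le S^2\le\mu_2/g_2$. By (\ref{tr2}) they are all unstable if $g_2\mu_r>\max(h_r,2h_r/3)\mu_2$. If this inequality is strictly reversed, some pattern inside the Eckhaus band is stable.

We therefore define the wedge ${\cal W}$ by
\begin{equation}
\mu_2>0,\qquad g_r\mu_2>h_2\mu_r,\qquad\text{and, if $D<D_3$,}\quad g_2\mu_r>\max\left(h_r,\tfrac23h_r\right)\mu_2.\label{wedge}
\end{equation}
When $g_2,h_r>0$ these inequalities are compatible exactly if $\Delta>0$. For $D\ge D_2$ they are always compatible. Thus {\em ${\cal W}$ is nonempty if and only if $D>D_1$. Inside it every solution of (\ref{waves}), including the trivial one, is unstable.} Conversely, if $\mu_r\mu_2\neq0$ and one of the inequalities (\ref{wedge}) is strictly reversed, then the uniform state, the uniform oscillation or a steady pattern is stable.

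\section{Validity for the model equations}\label{exact}

Equations (\ref{eqA}) and (\ref{eqB}) are a truncation. We now show that the conclusions of Sec.~\ref{line} hold for (\ref{m1}) and (\ref{m2}). We use a Lyapunov--Schmidt reduction, as has been done for a single instability in Refs.~\cite{mielke,wheeler}.

Fix a constant $C$. By a {\em small wave} we mean an exact solution
\begin{gather}
(u,v)=\sum_{n\in\mathbb Z^2}U_ne^{i(n_1\theta_1+n_2\theta_2)},\label{two}\\
\theta_1=(\omega_0+\delta^2\Omega_1)t+\delta K_1x,\qquad\theta_2=(k_c+\delta K_2)x+\delta^2\Omega_2t,\nonumber
\end{gather}
with $\sum|U_n|\le C\delta$ and $|K_j|,|\Omega_j|\le C$. This class contains the uniform state, periodic patterns, uniform oscillations, travelling waves and mixed waves.

(i) {\em Existence.} The frequency and wavenumber $(\nu_n,k_n)$ of the $n$th term are the image of $(n_1\omega_0,n_2k_c)$ under a linear map within $O(\delta)$ of the identity. Apart from the four critical indices $n=(\pm1,0),(0,\pm1)$, these points stay a fixed distance from the zeros of $P(i\nu,k^2)$. The response (\ref{resp}) to $N$ is then bounded by a constant times $(1+|\nu_n|+k_n^2)^{-1}$, uniformly in $\delta$. There are no small divisors.

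The norm $\sum|U_n|$ is submultiplicative. The contraction principle therefore determines all noncritical $U_n$ uniquely from the critical amplitudes. They depend analytically on these amplitudes and on the $\Omega_j$, and their expansion is the one used in Sec.~\ref{amp}. Shift the phases so that $u_{(1,0)}=\delta R$ and $u_{(0,1)}=\delta S$ with $R,S\geq0$. By the symmetry under phase shifts, the two remaining equations contain the factors $R$ and $S$ respectively. They read
\begin{equation}
\begin{split}
R\,[\mu-dK_1^2-gR^2-hS^2-i\Omega_1+O(\delta)]&=0,\\
S\,[\mu_2-d_2K_2^2-h_2R^2-g_2S^2-i\Omega_2+O(\delta)]&=0,
\end{split}\label{red}
\end{equation}
where the error estimate also holds for derivatives in $R$, $S$ and $\Omega_j$.

By the implicit function theorem every solution of (\ref{waves}) continues to an exact solution, provided that $\Delta\ne0$ for mixed waves and $g_2\neq0$ for patterns. For a pattern we may restrict to series that are even in $\theta_2$. The second equation is then real with $\Omega_2=0$, so the pattern is exactly steady. Patterns and uniform oscillations depend analytically on $\delta$.

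(ii) {\em Instability.} Linearise the model about a small wave, and seek a perturbation equal to $e^{\delta^2\lambda t+i\delta Kx}$ times a series of the form (\ref{two}). For bounded $\lambda$ and $K$ the same bound on the response holds, so the noncritical terms can be eliminated by a convergent Neumann series. This leaves a $4\times4$ matrix that is analytic in $\lambda$.

The $O(\delta)$ part of the wave does not couple two critical terms directly, because $n_1+n_2$ is odd for all critical indices. The $O(\delta^2)$ couplings are the linearisation of the terms computed in Sec.~\ref{amp}. After its rows are divided by $2\delta^2$ or $2r_2\delta^2$, the matrix is thus that of the linearised amplitude equations, up to $O(\delta)$. By Hurwitz's theorem, each root with ${\rm Re}\,\lambda>0$ found in Sec.~\ref{line} persists for small $\delta$. It gives a perturbation of the exact wave that is bounded in space and grows exponentially in time. In particular, the continuation of every mixed wave is unstable.

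This conclusion is uniform inside ${\cal W}$. Suppose that for a sequence $\delta\to0$ there were small waves with no growing perturbation. Along a subsequence the bounded parameters $R,S,K_j,\Omega_j$ converge, and by (\ref{red}) the limit is a solution of (\ref{waves}). (If $R$ or $S$ tends to zero, the corresponding $K_j$ and $\Omega_j$ merely shift $K$ and ${\rm Im}\,\lambda$.) The limit is unstable by Sec.~\ref{line}, and Hurwitz's theorem gives a contradiction.

(iii) {\em Stability outside the wedge.} Consider a uniform oscillation or a pattern that satisfies the strict stability conditions of Sec.~\ref{line}. Its spectrum consists of Floquet exponents for each wavenumber, or of eigenvalues for each Bloch wavenumber, respectively. Let $\ell$ be the offset of this wavenumber from a critical one. If $|\ell|$ exceeds a fixed small number, all exponents are damped for small $\delta$, by continuity and by diffusion at large wavenumbers.

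For small $\ell$ and $\delta$, the exponents near the imaginary axis are simple ones, belonging to the absent mode, and one pair near zero. The simple exponents are analytic in $(\ell,\delta)$. So are the sum and the product of the pair, which are real and even in $\ell$ by reflection symmetry. The product vanishes at $\ell=0$ by translation symmetry in time or space, and so contains the factor $\ell^2$.

Setting $\ell=\delta K$ and using the reduction in (ii) identifies the leading Taylor polynomials with (\ref{tr1})--(\ref{pair2}). Up to errors of third order in $(\ell,\delta)$, the real parts of the simple exponents and the sum of the pair are negative definite quadratic forms. To the same accuracy, the product divided by $\ell^2$ is a positive definite form. All exponents therefore have negative real parts, except for the neutral one at $\ell=0$.

Together, (i)--(iii) prove the main result.

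{\em Fix $D>D_{min}$, a direction $(\mu_r,\mu_2)$ and a constant $C$. If the direction lies in the wedge (\ref{wedge}), which is nonempty exactly for $D>D_1$, then for all sufficiently small $\delta$ every small wave of (\ref{m1}) and (\ref{m2}) on the line is linearly unstable. If $\mu_r\mu_2\ne0$ and one of the inequalities (\ref{wedge}) is strictly reversed, then for all sufficiently small $\delta$ the model has a spectrally stable uniform state, uniform oscillation or steady pattern, with amplitude $O(\delta)$.}

Finally, in two dimensions the same reduction exhibits the familiar resonant-triad instability~\cite{cross}. Take stripes with wavevector ${\bf k}$ and a fixed $S>0$. Choose ${\bf k}'$ with $|{\bf k}'|=k_c$ and ${\bf k}'\cdot{\bf k}=-|{\bf k}|^2/2$, so that $|{\bf k}'+n{\bf k}|^2=\kappa+n(n-1)|{\bf k}|^2$. In a perturbation
\[
e^{\delta\lambda t+i{\bf k}'\cdot{\bf x}}\sum_nU'_ne^{in{\bf k}\cdot{\bf x}}
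\]
only the terms $n=0,1$ are critical. They are coupled directly by the quadratic term $(2b_c/s)f\delta S$, and eliminating the others gives $\lambda\to\pm b_cfS/(sr_2)$ as $\delta\to0$. Now $f$ vanishes only at $D=3+2\sqrt3$. For every other $D$, these stripes are unstable in the plane.

\section{Summary and outlook}\label{summary}

We have obtained the cubic amplitude equations at the Turing--Hopf point of the diffusive Selkov model exactly, as functions of $D$. In a finite box they give five regimes. The selection between oscillation and pattern by the initial condition, proposed in Ref.~\cite{bb} for all $D$, is possible only for $D<D_1\approx12.05$. Along the path studied there it occurs only between $D\approx6.16$ and $D\approx8.68$. For $D_1<D<D_4$ a stable mixed mode appears.

On the infinite line no mixed wave is stable, although the uniform oscillation never has a Benjamin--Feir instability of its own. This follows from a general criterion that covers all detunings of both modes and can be applied to other Turing--Hopf points. For $D>D_1$ it leaves a wedge of parameters, reaching the codimension-two point, in which no small wave is stable.

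These results are local, and on the line they concern linear stability. They do not identify the state reached inside the wedge. Modulated or chaotic states, such as those reported for the Brusselator~\cite{dewit93}, are natural candidates for $D_1<D<D_3$, and patterns of finite amplitude may take over for $D>D_3$. We have not proved either possibility. For $D_3<D<D_4$ the mixed mode in a box loses stability through a complex pair when $g_rR^2+g_2S^2=0$. Deciding the nature of that secondary bifurcation would require the quintic terms.

\end{document}
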